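\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}

\title[Normal integral bases over totally real fields]{On the scarcity of normal integral bases over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R33; Secondary 11R29, 11R44}
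\keywords{Normal integral basis, Hilbert-Speiser field, realizable classes, Stickelberger ideal}

\begin{document}

\begin{abstract}
Let $K$ be a totally real number field of degree $n$. We show that if $K/\Q$ is Galois and $n\geq5$, or if $n\geq16$, then $K$ is a Hilbert-Speiser field of type $C_p$ for only finitely many primes $p$. For $n\geq16$ we prove that the order of the group $R(\OO_KC_m)$ of realizable classes tends to infinity uniformly in $K$ and $m\geq3$. If $n$ exceeds an absolute constant, then $|R(\OO_KG)|\geq|G^2|^{n/20}$ for every finite abelian group $G$. The proofs combine an inequality for unitary elements of group rings with the recently obtained zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $G$ a finite abelian group. The ring of integers of a tame $G$-Galois extension of $K$ is a locally free $\OO_KG$-module, and its class in $\Cl(\OO_KG)$ vanishes exactly when the extension has a \emph{normal integral basis}. McCulloh \cite{McC87} proved that the classes arising in this way form a group $R(\OO_KG)$, the group of \emph{realizable classes}. One calls $K$ a \emph{Hilbert-Speiser field of type $G$} when this group is trivial. Write $C_m$ for the cyclic group of order $m$. For a prime $p$, Foster's equidistribution theorem (see \cite{Agb12}) shows that $1/|R(\OO_KC_p)|$ is the proportion of tame $C_p$-extensions of $K$, ordered by discriminant, that have a normal integral basis.

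The field $\Q$ is Hilbert-Speiser of every type, while any other field fails to be of type $C_p$ for infinitely many $p$ \cite{GRRS99}. Does it fail for all but finitely many $p$? For CM fields Galois over $\Q$ the answer is yes: following work of Conrad and Replogle \cite{CR03} and Herreng \cite{Her05}, Ichimura \cite{Ich10} found all the examples with $p\geq5$.

Much less is known for totally real fields. Greither and Johnston \cite{GJ09} excluded the primes $p\geq7$ that ramify in $K$. Ichimura \cite{Ich16}, with a correction by Ferri and Greither \cite{FG}, determined the real abelian examples for $p=7,11,19,43,67,163$. Besides $\Q$, these are $\Q(\sqrt5)$ and $\Q(\sqrt{13})$ for $p=7$, and $\Q(\cos(2\pi/7))$ for $p=11$. It is also shown in \cite{FG} that, under the generalized Riemann hypothesis (GRH), each fixed $p\equiv3\pmod4$ admits only finitely many totally real examples. For a given field, each of these results concerns finitely many primes. We treat the situation in which $p$ grows.

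\begin{theorem}\label{fixed}
Let $K$ be a totally real number field of degree $n\geq5$.
\begin{enumerate}
\item If $K/\Q$ is Galois, or if $n\geq16$, then $K$ is Hilbert-Speiser of type $C_p$ for only finitely many primes $p$.
\item If the normal closure of $K/\Q$ has solvable Galois group, then $K$ is Hilbert-Speiser of type $C_p$ for at most $O_{K,\varepsilon}(X^{9/10+\varepsilon})$ primes $p\leq X$.
\end{enumerate}
\end{theorem}

From degree $16$ onwards we can bound the size of the group of realizable classes, uniformly in all the data. Let $d_K$ be the absolute value of the discriminant of $K$, let $\rd_K=d_K^{1/[K:\Q]}$, and let $G^2$ be the subgroup of squares in $G$.

\begin{theorem}\label{growth}
Put $\eta=0.06255$, so that $\eta>1/16$. There are absolute constants $c>0$ and $n_0$ such that the following hold, where $K$ denotes a totally real field and $n$ its degree.
\begin{enumerate}
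\item For every $K$ and every integer $m\geq3$,
\[
|R(\OO_KC_m)|\geq\frac{c}{mn}\,\max\Big\{\Big(\frac{m+3}{2}\Big)^{n},\ \rd_K\Big\}^{\eta}.
\]
\item For each $h\geq1$ there are only finitely many pairs $(K,m)$ with $n\geq16$, $m\geq3$ and $|R(\OO_KC_m)|\leq h$.
\item If $n\geq n_0$, then $|R(\OO_KG)|\geq|G^2|^{n/20}$ for every finite abelian group $G$.
\end{enumerate}
\end{theorem}

Thus the proportion of tame $C_p$-extensions with a normal integral basis tends to zero as $(K,p)$ runs through all pairs with $K$ totally real of degree at least $16$ and $p$ odd.

The algebraic part of the proofs is Proposition \ref{key}. It shows that if $K$ is Hilbert-Speiser of type $C_m$, then a prime of $K$ whose norm is $1$ modulo $m$ has norm at least $((m+3)/2)^{n/2}$. The analytic part produces smaller primes, and uses the following result.

\begin{theorem}[Liu {\cite[Main theorem]{Liu26}}]\label{liu}
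Let $B=0.87489$. For every number field $M$, the Dedekind zeta function $\zeta_M(s)$ has no zero with $\re s>B$.
\end{theorem}

\begin{remark}
Theorem \ref{liu} comes from a recent preprint, so we spell out what depends on it. It extends the half-plane $\re s>7/8$ for Dirichlet $L$-functions \cite{OAI26}, and improves the value $B=31/32$ obtained for all number fields by Cureton and Thorner (see \cite{Liu26}). Sections \ref{realizable} and \ref{unitary} and Theorem \ref{fixed}(b) use none of these results. For abelian $K$, Theorem \ref{fixed}(a) needs only \cite{OAI26}.

In general, our proof with any admissible $B\in[1/2,1)$ gives Theorem \ref{growth}(a) for each $\eta<(1-B)/2$, and Theorem \ref{growth}(b) for $n>2/(1-B)$. In particular, under GRH one may replace $16$ by $5$ in Theorems \ref{fixed}(a) and \ref{growth}(b).
\end{remark}

\begin{remark}
We do not settle degrees $2$, $3$ and $4$. For $n=2$ the lower bound for the norm is vacuous. For $n=3,4$ the method would need a prime congruent to $1$ modulo $p$ below about $p^2/4$, which is not known even under GRH.
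\end{remark}

\section{Realizable Classes}\label{realizable}

Let $K$ be a number field and let $G=\langle g\rangle$ be cyclic of order $m\geq3$. We view $\Cl(\OO_KG)$ as the group of finite id\`eles of $KG$ modulo $(KG)^\times\prod_\fp(\OO_{K_\fp}G)^\times$.

Let $\fq$ be a prime of $K$ with $N\fq\equiv1\pmod m$. Choose a uniformizer $\pi$ and a primitive $m$th root of unity $\omega$ in $K_\fq$. The characters $\chi_t\colon g\mapsto\omega^t$, for $t\in\Z/m\Z$, identify $\OO_{K_\fq}G$ with $\OO_{K_\fq}^{\,m}$. The Stickelberger pairing is given by the fractional parts $\langle\chi_t,g^j\rangle=\{tj/m\}$.

We need the following consequences of \cite[Theorems 6.7 and 6.17]{McC87}. First, for any finite abelian group, tame Galois algebras and tame Galois field extensions realize the same classes, and these form a group. Second, let $y\in(K_\fq G)^\times$, regarded as an id\`ele with component $1$ away from $\fq$. Then the class of $y$ is realizable if there is a map $f\colon G\to K_\fq^\times$ such that
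\begin{equation}\label{mcculloh}
\prod_\chi\chi(y)^{n_\chi}=\prod_{s\in G}f(s)^{\sum_\chi n_\chi\langle\chi,s\rangle}
\end{equation}
for all integers $n_\chi$ with $\prod_\chi\chi^{n_\chi}=1$. (The exponents on the right are then integers. In McCulloh's notation, \eqref{mcculloh} reads $\mathrm{rag}(y)=\Theta^t(f)$.)

Put
\[
e(t)=2\{t/m\}-\{2t/m\}=\begin{cases}0&\text{if }0\leq t<m/2,\\1&\text{if }m/2\leq t<m,\end{cases}
\]
and consider the locally free ideal
\[
\fa(\fq,\omega)=\{x\in\OO_KG:\ v_\fq(\chi_t(x))\geq e(t)\text{ for all }t\}.
\]

\begin{lemma}\label{class}
The class of $\fa(\fq,\omega)$ belongs to $R(\OO_KG)$.
\end{lemma}

\begin{proof}
The ideal is generated by the id\`ele $y\in(K_\fq G)^\times$ with $\chi_t(y)=\pi^{e(t)}$. Since $e(t)=2\langle\chi_t,g\rangle-\langle\chi_t,g^2\rangle$, condition \eqref{mcculloh} holds with $f(g)=\pi^2$, $f(g^2)=\pi^{-1}$ and $f=1$ elsewhere.
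\end{proof}

Let $L=K(\zeta_m)$. The prime $\fq$ splits completely in $L$. For a prime $\fQ$ of $L$ above $\fq$ we write $\fa(\fQ)=\fa(\fq,\omega)$, where $\omega$ is the image of $\zeta_m$ in $L_\fQ=K_\fq$.

\begin{lemma}\label{field}
There is an abelian extension $M/L$ with
\[
[M:L]\leq|R(\OO_KG)|\qquad\text{and}\qquad\rd_M\leq m^2\,\rd_K
\]
such that $\fa(\fQ)$ is principal whenever $\fQ$ as above splits completely in $M$.
\end{lemma}

\begin{proof}
Identify $\Gal(L/K)$ with a subgroup $\Delta$ of $(\Z/m\Z)^\times$ by $\sigma_a(\zeta_m)=\zeta_m^a$. For a commutative $K$-algebra $E$, the Fourier transform $\sum a_ig^i\mapsto(\sum_i\zeta_m^{it}\otimes a_i)_t$ identifies $EG$ with the ring of families $(y_t)_{t\in\Z/m\Z}$ in $L\otimes_KE$ that satisfy $\sigma_a(y_t)=y_{at}$ for $a\in\Delta$. Hence
\[
\Psi(\alpha)_t=\prod_{a\in\Delta}\sigma_a(\alpha)^{e(t/a)}
\]
defines a homomorphism $\Psi\colon(L\otimes_KE)^\times\to(EG)^\times$, functorial in $E$. In particular $\Psi$ takes finite id\`eles of $L$ to finite id\`eles of $KG$, and $L^\times$ into $(KG)^\times$.

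Suppose that $\alpha$ is a unit of $\OO_L\otimes_{\OO_K}\OO_{K_\fp}$ with $\alpha\equiv1\pmod m$. Then every $\Psi(\alpha^{\pm1})_t$ is congruent to $1$ modulo $m$, so Fourier inversion gives $\Psi(\alpha)\in(\OO_{K_\fp}G)^\times$. Therefore $\Psi$ induces a homomorphism from the ray class group of $L$ modulo $m$ to $\Cl(\OO_KG)$.

If $\alpha$ is the id\`ele equal to $\pi$ at $\fQ$ and to $1$ elsewhere, then the $\fQ$-component of $\Psi(\alpha)_t$ is $\pi^{e(t)}$. So the ray class of $\fQ$ is sent to the class of $\fa(\fQ)$. Every ray class contains such a prime, and so by Lemma \ref{class} the image lies in $R(\OO_KG)$.

Let $M$ be the class field belonging to the kernel. Only the discriminant bound remains to be checked. The conductor-discriminant formula gives $\rd_M\leq m\,\rd_L$. Moreover $\rd_L\leq m\,\rd_K$, because the different of $L/K$ divides $m$.
\end{proof}

\section{Unitary Elements}\label{unitary}

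We keep the notation of Section \ref{realizable}. Dividing a generator by its complex conjugate, as we do below, is a device used for normal integral bases by Brinkhuis \cite{Bri87}. Playing the height of such a quotient against small split primes is the method of Amoroso and Dvornicich \cite{AD03} for class groups of CM fields. To obtain a bound that grows with $m$, we count the coefficients of the quotient in the group ring, using the Vandermonde argument behind the BCH bound for cyclic codes \cite[Chapter 7]{MS77}.

\begin{proposition}\label{key}
Let $K$ be totally real of degree $n$, and suppose that $\fa(\fq,\omega)$ is principal. Then
\[
(N\fq)^2\geq\Big(\frac{m+3}{2}\Big)^n.
\]
If moreover $\fq$ is unramified and of residue degree one over $\Q$, then $(N\fq)^2\geq\rd_K$.
\end{proposition}

\begin{proof}
Let $x$ generate $\fa(\fq,\omega)$. Then $x$ is a unit of $\OO_{K_\fp}G$ for every $\fp\neq\fq$, including the primes dividing $m$, and $v_\fq(\chi_t(x))=e(t)$. Let a bar denote the $K$-linear involution of $KG$ with $\bar g=g^{-1}$, and put
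\[
z=\bar x/x=\sum_{i=0}^{m-1}a_ig^i.
\]
We have
\[
v_\fq(\chi_t(z))=e(-t)-e(t)=\begin{cases}0&\text{if }t=0\text{ or }t=m/2,\\1&\text{if }0<t<m/2,\\-1&\text{if }m/2<t<m.\end{cases}
\]
Since $z$ is integral away from $\fq$ and $\fq\nmid m$, every $a_i$ lies in $\fq^{-1}$. Comparing the coefficients of $1$ in $z\bar z=1$ gives
\begin{equation}\label{parseval}
\sum_ia_i^2=1.
\end{equation}

Let $P(X)$ be the reduction of $\sum_i\pi a_iX^i$ modulo $\fq$. It vanishes at $\omega^t$ for $0\leq t\leq\lfloor m/2\rfloor$, but not at $\omega^{m-1}$. Write $P(X)=b_1X^{i_1}+\dots+b_sX^{i_s}$, with non-zero $b_j$ and distinct exponents in $[0,m-1]$. The $\omega^{i_j}$ are distinct modulo $\fq$, so the matrix $(\omega^{ti_j})_{0\leq t<s,\,1\leq j\leq s}$ is invertible modulo $\fq$. Thus $P$ cannot vanish at all of $1,\omega,\dots,\omega^{s-1}$, and therefore
\[
s\geq\lfloor m/2\rfloor+2\geq(m+3)/2.
\]

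At least $s$ of the $a_i$ are non-zero, and each of these has $|N_{K/\Q}(a_i)|\geq1/N\fq$. As $K$ is totally real, the inequality of arithmetic and geometric means gives $\mathrm{Tr}_{K/\Q}(a_i^2)\geq n(N\fq)^{-2/n}$ for these $i$. Taking the trace of \eqref{parseval}, we obtain $1\geq s(N\fq)^{-2/n}$. This is the first assertion.

Now assume that $\fq$ is unramified of degree one, so that $q=N\fq\geq5$ is prime. Choose a coefficient $\alpha=a_i$ with $v_\fq(\alpha)=-1$. Every prime of $K$ above $\fq\cap\Q(\alpha)$ is a pole of $\alpha$, so $\fq$ is the only one. Its local degree is one, whence $K=\Q(\alpha)$. Consequently $1,\alpha,\dots,\alpha^{n-1}$ span a sublattice of finite index in $\fq^{1-n}$, and their discriminant is at least $d_Kq^{2-2n}$.

By \eqref{parseval}, all conjugates of $\alpha$ lie in $[-1,1]$. For $k\geq1$ the monic Chebyshev polynomial of degree $k$ is bounded there by $2^{1-k}$. Using these polynomials in place of the powers of $\alpha$ and applying Hadamard's inequality, we see that the same discriminant is at most $n^n2^{-(n-1)(n-2)}<7<q^2$. Hence $d_K\leq q^{2n}$.
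\end{proof}

\begin{remark}
Suppose that $m=p$ is a prime unramified in $K$. Then it is enough to assume that the image of $\fa(\fq,\omega)$ in $\OO_K[\zeta_p]=\OO_L$ is principal. Indeed, any lift $x\in\OO_KG$ of a generator is a unit at the primes above $p$, and $z=\bar x/x$ has augmentation $1$, so $z$ has all the properties used above. This image is $\fQ^{(2-\sigma_2)\theta}$ for some $\fQ\mid\fq$, where $\theta=\frac1p\sum_{a=1}^{p-1}a\sigma_a^{-1}$. Our proof of Theorem \ref{fixed} therefore applies equally to the primes $p$ for which the Stickelberger ideal of $\Q(\zeta_p)$ annihilates the class group of $K(\zeta_p)$. This is the weaker $C_p$-Leopoldt property of \cite{FG}.
\end{remark}

\section{The proof of Theorem \ref{growth}}

Fix a smooth function $w\geq0$ supported in $[1,2]$ with integral $1$. Its Mellin transform $W(s)=\int w(u)u^{s-1}\,du$ is entire and decays faster than any power in vertical strips. For a number field $M\neq\Q$ and $x\geq3$, let $S_M(x)$ be the sum of $w(N\fp/x)\log N\fp$ over the primes $\fp$ of $M$ whose norm is a prime number not dividing $d_M$. We write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta_M$.

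\begin{lemma}\label{explicit}
With absolute implied constants,
\[
S_M(x)=x-\sum_\rho W(\rho)x^\rho+O\big(x^{1/2}\log d_M+(\log d_M)^2\big),
\]
and the number of zeros with $|\gamma-t|\leq1$ is $O(\log d_M\cdot\log(|t|+2))$.
\end{lemma}

\begin{proof}
Minkowski's bound gives $[M:\Q]\ll\log d_M$. The count of zeros is then \cite[Proposition 5.7]{IK04}, and the explicit formula \cite[\S5.5]{IK04} gives
\[
\sum_\fb\Lambda(\fb)w(N\fb/x)=x-\sum_\rho W(\rho)x^\rho+O(\log d_M),
\]
where $\Lambda$ is the von Mangoldt function on the ideals of $M$. The ideals of a given norm $q^j$ contribute $O([M:\Q]\log q)$. So those with $j\geq2$ contribute $O([M:\Q]x^{1/2})$ in total, and those with $j=1$ and $q\mid d_M$ contribute $O([M:\Q]\log d_M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
(a) Put $h=|R(\OO_KC_m)|$, let $Y$ be the maximum in the statement, and let $M$ be the field of Lemma \ref{field}. By Theorem \ref{liu} and Lemma \ref{explicit},
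\[
S_M(x)=x+O\big(x^B\log d_M+(\log d_M)^2\big).
\]
This is positive when $x$ is a sufficiently large absolute multiple of $(\log d_M)^{1/(1-B)}$. Hence $M$ has a prime whose norm is an odd prime $q\nmid d_M$ with
\begin{equation}\label{small}
q^{1-B}\ll\log d_M\leq hmn\log(m^2\,\rd_K).
\end{equation}
Since $\zeta_m\in M$, we have $q\equiv1\pmod m$. Let $\fQ$ and $\fq$ be the primes of $L$ and $K$ below the chosen prime. Then $\fq$ is unramified of degree one, and $\fQ$ splits completely in the Galois extension $M/L$. Thus $\fa(\fQ)$ is principal, and Proposition \ref{key} gives $q^2\geq Y$.

In particular $m^2\,\rd_K\leq q^4$. As $2\eta<1-B$, it follows from \eqref{small} that
\[
hmn\gg q^{1-B}/\log q\gg q^{2\eta}\geq Y^\eta.
\]

(b) We have $n\leq\log Y$, and $m\leq2Y^{1/n}\leq2Y^{1/16}$ when $n\geq16$. By (a),
\[
|R(\OO_KC_m)|\gg Y^{\eta-1/16}/\log Y.
\]
A bound on the left-hand side therefore bounds $Y$, and with it $m$, $n$ and $d_K$. The claim follows from Hermite's theorem.

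(c) The weighted inequality of means gives $(m+3)/2\geq m^{4/5}$. Since $4\eta/5>1/20$, part (a) provides an $n_0$ such that
\[
|R(\OO_KC_m)|\geq m^{n/20}\qquad(n\geq n_0,\ m\geq3).
\]
Write $G=\prod_iC_{m_i}$. If $F_i/K$ is a tame $C_{m_i}$-extension for each $i$, then $F=\bigotimes_iF_i$ is a tame $G$-Galois algebra. Since $\OO_F$ is projective over $\OO_KG$, the trace gives an isomorphism $\OO_F\otimes_{\OO_KG}\OO_KC_{m_i}\simeq\OO_{F_i}$. So $R(\OO_KG)$ maps onto $\prod_iR(\OO_KC_{m_i})$, and
\[
|R(\OO_KG)|\geq\prod_{m_i\geq3}m_i^{n/20}\geq|G^2|^{n/20}.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{fixed}}

For $n\geq16$, part (a) is contained in Theorem \ref{growth}(b). For the rest, Lemma \ref{class} and Proposition \ref{key} show that $K$ is not Hilbert-Speiser of type $C_p$, for an odd prime $p$, as soon as it has a prime $\fq$ with
\begin{equation}\label{goal}
N\fq\equiv1\pmod p\qquad\text{and}\qquad N\fq\leq(p/2)^{n/2}.
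\end{equation}
In this section implied constants may depend on the fixed fields and on a small $\varepsilon>0$. The constants in exponents $O(\varepsilon)$ do not depend on $\varepsilon$.

\subsection{The case of Galois fields}

Let $F/\Q$ be a fixed Galois extension that is either abelian, in which case we put $\kappa=12/5$, or non-abelian but abelian over a quadratic field $E$, in which case we put $\kappa=8/3$. Let $p$ be a large prime, and put $M=F(\zeta_p)$ and $T=p^\varepsilon$.

We use two known estimates; both are recalled in \cite[\S1]{CGL}. The first is Huxley's density theorem \cite{Hux75}. It says that for $1/2\leq\sigma\leq1$ the Dirichlet $L$-functions modulo $k$ have altogether $O((kT)^{12(1-\sigma)/5+\varepsilon})$ zeros with $\beta\geq\sigma$ and $|\gamma|\leq T$.

The second combines the mean value theorem \cite[Theorem 9.12]{IK04} with Huxley's large values theorem \cite{Hux75}. Let $Z\leq p^2$ and $|u_k|\leq1$. Suppose that there are $r$ non-principal characters $\chi$ modulo $p$ with
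\[
\Big|\sum_{Z<k\leq2Z}u_k\chi(k)k^{-i\gamma_\chi}\Big|\geq V
\]
for some $\gamma_\chi\in[-T,T]$. Then
\begin{equation}\label{large}
r\ll p^{O(\varepsilon)}\big(Z^2V^{-2}+p\min\{ZV^{-2},\,Z^4V^{-6}\}\big).
\end{equation}

The next lemma is an instance of Montgomery's method of zero detection.

\begin{lemma}\label{density}
Uniformly for $1/2\leq\sigma\leq1$, the function $\zeta_M$ has $O(p^{\kappa(1-\sigma)+O(\varepsilon)})$ zeros with $\beta\geq\sigma$ and $|\gamma|\leq T$.
\end{lemma}

\begin{proof}
If $F$ is abelian of conductor $f$, apply Huxley's density theorem modulo $fp$. In the other case we may assume $\sigma\geq5/8$, since there are only $O(p^{1+O(\varepsilon)})$ zeros with $|\gamma|\leq T$.

The function $\zeta_M$ is the product of the Hecke $L$-functions of the characters $\psi\cdot(\chi\circ N_{E/\Q})$, where $\psi$ belongs to $F/E$ and $\chi$ is a character modulo $p$. Each factor has $O(p^{O(\varepsilon)})$ zeros with $|\gamma|\leq T$. So it suffices to fix $\psi$ and count the non-principal $\chi$ whose factor has a zero in the given rectangle. Choose one such zero $\rho$ for each of them.

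As $p$ is unramified in $F$, the factor in question is
\[
L(s,\chi)=\sum_ka(k)\chi(k)k^{-s},\qquad a(k)=\sum_{N\fb=k}\psi(\fb).
\]
It is entire, of degree two and of conductor $O(p^2)$. The approximate functional equation \cite[Theorem 5.3]{IK04} and orthogonality of characters give
\begin{equation}\label{moment}
\sum_{\chi\neq1}|L(\tfrac12+it,\chi)|^2\ll(p(1+|t|))^{1+\varepsilon}.
\end{equation}
Let $H(s,\chi)$ be the part $k\leq T$ of the Dirichlet series of $1/L(s,\chi)$. Then $LH=1+\sum_{k>T}b(k)\chi(k)k^{-s}$, where $b(k)\ll k^\varepsilon$ does not depend on $\chi$. Mellin inversion yields
\[
e^{-1/p}+\sum_{k>T}b(k)e^{-k/p}\chi(k)k^{-\rho}
=\frac1{2\pi i}\int_{\re u=1/2-\beta}(LH)(\rho+u,\chi)\,\Gamma(u)\,p^u\,du,
\]
because the zero $\rho$ cancels the pole of $\Gamma$ at $0$. The terms with $k>p\log^2p$ are negligible. Hence either the right-hand side or the sum over $T<k\leq p\log^2p$ has absolute value at least $1/3$.

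Consider the first alternative. On the line of integration $H\ll p^{O(\varepsilon)}$ and $\Gamma(u)\ll e^{-|\operatorname{Im}u|}$, so Cauchy's inequality gives
\[
\int_{-\infty}^\infty|L(\tfrac12+it,\chi)|^2\min\{1,e^{T-|t|}\}\,dt\gg p^{2\sigma-1-O(\varepsilon)}.
\]
By \eqref{moment}, this happens for $O(p^{2(1-\sigma)+O(\varepsilon)})$ characters.

In the second alternative, some dyadic block $N<k\leq2N$ of the sum, with $T\leq N\leq p\log^2p$, is $\gg1/\log p$ in absolute value. Expanding $(k/N)^{-\beta}$ in powers of $\log(k/N)$, we find $j\geq0$ with
\[
\Big|\sum_kb(k)e^{-k/p}\log^j(k/N)\,\chi(k)k^{-i\gamma}\Big|\gg N^\sigma/\log p,
\]
where $k$ runs over this block. Necessarily $j\ll\log p$, since $\log2<1$. At the cost of a factor $O(\log^2p)$ we may therefore assume that $N$ and $j$ are the same for all the characters.

Let $l\geq1$ be minimal with $N^l\geq p^{2/3}$. Then $N^l\leq p^{4/3}$ and $l\leq1+1/\varepsilon$. Raise the last polynomial to the power $l$, split the result into $l$ dyadic blocks, and normalize the coefficients. We can now apply \eqref{large} with $Z\asymp N^l$ and $V\gg Z^\sigma p^{-O(\varepsilon)}$. The number of characters is thus
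\[
\ll p^{O(\varepsilon)}\big(Z^{2-2\sigma}+p\min\{Z^{1-2\sigma},Z^{4-6\sigma}\}\big).
\]
The first term in the bracket is $O(p^{8(1-\sigma)/3})$. The second is $O(p^{(5-4\sigma)/3})$ for $\sigma\leq3/4$, and $O(p^{(11-12\sigma)/3})$ for $\sigma\geq3/4$. In both ranges the exponent is at most $8(1-\sigma)/3$.
\end{proof}

\begin{lemma}\label{split}
Let $\delta>0$. For every sufficiently large prime $p$, some prime $q\leq2p^{\kappa+\delta}$ splits completely in $F(\zeta_p)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{explicit} with $x=p^{\kappa+\delta}$. Since $\log d_M\ll p\log p$ and $\kappa>2$, its error term is $o(x)$. So is the contribution of the zeros with $|\gamma|>T$, by the decay of $W$. Divide the remaining zeros into vertical strips of width $1/\log x$, counting those with $\beta<1/2$ by the functional equation. By Theorem \ref{liu} and Lemma \ref{density}, they contribute
\[
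\ll p^{O(\varepsilon)}\max_{1/2\leq\sigma\leq B}x^\sigma p^{\kappa(1-\sigma)}=x\,p^{-\delta(1-B)+O(\varepsilon)}.
\]
This is $o(x)$ if $\varepsilon$ is small enough. Hence $S_M(x)>0$, and the lemma follows because $M/\Q$ is Galois.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}(a)]
Let $K/\Q$ be Galois with group $\Gamma$. We verify \eqref{goal} for all large $p$, using Lemma \ref{split} with $\delta=1/20$ and a prime $\fq$ of $K$ above $q$.

If $\Gamma$ is abelian, take $F=K$. Then $N\fq=q$, and $12/5+\delta<5/2\leq n/2$.

If $\Gamma$ is non-abelian, we may assume $6\leq n\leq15$. Then $\Gamma$ is dihedral, dicyclic, or $A_4$. In the first two cases it has an abelian subgroup of index two. We again take $F=K$, and note that $8/3+\delta<3\leq n/2$.

If $\Gamma=A_4$, let $F$ be the cyclic cubic subfield of $K$. The group $\Gal(K/F)$ has exponent two, so $N\fq\leq q^2$, and $2(12/5+\delta)<6=n/2$.
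\end{proof}

\subsection{The case of solvable fields}

Here we average over $p$, following the proof of the Bombieri-Vinogradov theorem by Gallagher and Vaughan. Applied to $\zeta_K$ itself, this just fails to reach the exponent $n/2$ in \eqref{goal}. Solvability allows us to split off the factor $\zeta$ and so lower the degree by one.

\begin{proof}[Proof of Theorem \ref{fixed}(b)]
Let $Q$ be large, and put $x=Q^{n/2-1/10}$ and $U=Q^{11/10}$. Let $\chi$ run over the non-principal characters to prime moduli $p\in(Q,2Q]$. We claim that
\begin{equation}\label{bv}
\sum_\chi\Big|\sum_\fb\Lambda(\fb)\chi(N\fb)w(N\fb/x)\Big|\ll xQ^{9/10+O(\varepsilon)},
\end{equation}
where $\fb$ runs over the ideals of $K$.

By the theorem of Uchida \cite{Uch75} and van der Waall \cite{vdW75}, $\zeta_K/\zeta$ is a product of $L$-functions of non-trivial abelian characters, attached to intermediate extensions of the normal closure of $K/\Q$. Let $D=D(s,\chi)$ be the twist by $\chi$ of either $\zeta$ or $\zeta_K/\zeta$. As $p\nmid d_K$, this is an entire product of Hecke $L$-functions, of total degree at most $n-1$ and conductor $O(Q^{n-1})$. The inner sum in \eqref{bv} is the sum, over the two choices of $D$, of
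\[
\frac1{2\pi i}\int_{\re s=1+\varepsilon}-\frac{D'}{D}(s,\chi)\,W(s)x^s\,ds.
\]
Let $H$ and $P$ be the parts $k\leq U$ of the Dirichlet series of $1/D$ and $-D'/D$. Then
\begin{equation}\label{vaughan}
-\frac{D'}D=\Big(-\frac{D'}D-P\Big)(1-DH)+\big(P-D'H-DPH\big).
\end{equation}
All the Dirichlet series here have coefficients $O(k^\varepsilon)$.

Write $\|f\|^2=\sum_\chi|f(s,\chi)|^2$. The large sieve \cite[Theorem 7.13]{IK04} states that
\[
\sum_\chi\Big|\sum_{k\leq N}u_k\chi(k)\Big|^2\ll(Q^2+N)\sum_{k\leq N}|u_k|^2,
\]
and we apply it to dyadic blocks. In the estimates that follow we omit factors $Q^{O(\varepsilon)}(1+|s|)^{O(1)}$; the powers of $|s|$ are absorbed by $W(s)$.

Both factors of the first term on the right of \eqref{vaughan} are supported on $k>U$. On $\re s=1+\varepsilon$ they therefore have norm $\ll(Q^2/U)^{1/2}$. By Cauchy's inequality, this term contributes $\ll xQ^2/U=xQ^{9/10}$ to \eqref{bv}.

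The second term is entire, and we move its integral to $\re s=1/2$. On this line $\|P\|$, $\|H\|$ and $\|PH\|$ are $\ll(Q^2+U^2)^{1/2}\ll U$. The approximate functional equation, with Cauchy's integral formula for the derivative, gives
\[
\|D\|+\|D'\|\ll(Q^2+Q^{(n-1)/2})^{1/2}\ll Q^{(n-1)/4},
\]
since $n\geq5$. The constant function $1$ satisfies the same bound. So the second term contributes $\ll x^{1/2}Q^{(n-1)/4}U=xQ^{9/10}$. This proves \eqref{bv}.

It follows that, for all but $O(Q^{9/10+O(\varepsilon)})$ primes $p\in(Q,2Q]$, the characters modulo $p$ contribute at most $x/2$ to the left-hand side of \eqref{bv}. For such $p$, the prime ideal theorem and orthogonality give
\[
\sum_{N\fb\equiv1\ (p)}\Lambda(\fb)w(N\fb/x)\gg x/p.
\]
Proper powers of primes contribute $O(x^{1/2})$, which is $o(x/p)$ because $x\geq Q^{12/5}$. Hence $K$ has a prime $\fq$ with $N\fq\equiv1\pmod p$ and $N\fq\leq2x\leq(p/2)^{n/2}$, as required in \eqref{goal}. Summing over dyadic values of $Q\leq X$ completes the proof.
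\end{proof}

\end{document}
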